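# OPTIMAL SIZE AND SHAPE OF SPATIAL SUBSAMPLES IN EVERY DIMENSION

Claude

*Autonomous unpublished manuscript*

Nordman and Lahiri (2004) found the subsample size that minimizes the mean square error of a spatial subsampling variance estimator. Their formula contains a limit of lattice point counts, which they evaluated for convex regions in dimension at most three and for boxes. We evaluate this limit in every dimension, for all convex regions and a large class of nonconvex ones. For convex regions we also find the sharp order of the counting error. For every other region satisfying their boundary condition, the same formula holds at all but a vanishing fraction of the positions of the subsamples relative to the grid. The results need fewer moments than before and no mixing condition on large sets. Under nonnegative autocovariances we also find the best nonoverlapping subsample shape in the plane, and an overlapping shape that is within a dimension-free factor of the best convex one.

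**1. Introduction.** Suppose a stationary random field is observed at the $N$ points of $\mathbb Z^d$ in a region $R_n$. To estimate the variance of a statistic by subsampling, one recomputes the statistic on translates of a small set $\lambda S$ inside $R_n$ and takes a rescaled sample variance. The translates may be overlapping (OL) or nonoverlapping (NOL). A larger $\lambda$ lowers the bias and raises the variance. We determine the $\lambda$ that minimizes the mean square error (MSE), and then study the choice of $S$.

For time series, the method goes back to Carlstein (1986) and Künsch (1989). Politis and Romano (1993) found the optimal order of $\lambda$ for rectangular regions, and Sherman (1996) treated general planar regions. The proportionality constant was obtained by Nordman and Lahiri (2004), hereafter NL. Their Theorem 5.1 expresses it through
$$C(k)=\lim_{\lambda\to\infty}\lambda^{1-d}\,\big|\{s\in\mathbb Z^d:\ s\in\lambda S,\ s+k\notin\lambda S\}\big|,\qquad k\in\mathbb Z^d,$$
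where the existence of these limits is a hypothesis. NL identified $C(k)$ for convex sets with $d\le3$ and for axis-parallel boxes. In their Section 6.2 they left convex sets with $d\ge4$ open. Nordman and Lahiri (2011) treat planar convex sets and certain unions of them, and Nordman, Lahiri and Fridley (2007) study block size for a spatial bootstrap. We know of no solution of the general problem.

The continuous counterpart of $C(k)$ is the derivative of the set covariogram, which is a directional perimeter [Matheron (1975), Galerne (2011), Kiderlen and Rataj (2018)]. It also governs surface-order variances of stationary random measures [Krishnapur and Yogeshwaran (2024)]. Averaging the count over shifts of the lattice gives the continuous quantity, as is well known in stereology; Kampf (2019) studies the variance of such counts. The difficulty is that a subsampling estimator works with one fixed lattice.

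Our main result, Theorem 5.1, gives for every $d\ge2$
$$\lambda^{\rm opt}=\Big(\frac{NB^2}{d\,\kappa\,\tau^4}\Big)^{1/(d+2)},\qquad B=\frac1{2|S|}\sum_{k\in\mathbb Z^d}\sigma(k)\int_{\partial^*S}|k\cdot\nu|\,d\mathcal H^{d-1}.$$
Here $\sigma(\cdot)$ is the autocovariance of the linearized field, $\tau^2=\sum_k\sigma(k)$, $\nu$ is the outer normal on the reduced boundary $\partial^*S$, and $\kappa$ is a geometric constant. This improves Theorem 5.1 of NL in three ways.

1. The existence of $C(k)$ is proved, and its value found, for all convex sets and for a class of Lipschitz sets that includes the semialgebraic ones. This settles the case $d\ge4$.
2. For every set satisfying the NL boundary condition, the formula holds at all but a vanishing fraction of the offsets of the subsamples from the grid. Some offsets must be excluded (Remark 4.1).
3. The dependence and smoothness assumptions are weaker. They involve only a bounded number of sites at a time, and for the sample mean they involve only moments of order four.

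Since $S$ need not have the shape of $R_n$, we can also address the choice of shape, which NL (Section 5.2) and Nordman and Lahiri (2003) examined by comparing given shapes. When $\sigma\ge0$, the relevant object is the convex body $\sum_k\sigma(k)[-k/2,k/2]$. In the plane, OL subsamples of this shape have an MSE within 7.2% of the best convex shape, and the best NOL shape is a square whose corners are rounded by this body. We do not determine the exact best OL shape.

Section 2 sets out the estimators and assumptions. Sections 3 and 4 give the variance and bias expansions, Section 5 the optimal sizes and shapes, and Section 6 examples. The proofs are in Sections 7–9.

**2. Subsampling estimators of variance.** Throughout, $d\ge2$ and $Q=(-1/2,1/2]^d$. We write $|\cdot|$ for the cardinality of a finite set and for volume, and $\mathbb B_t$ for the closed ball of radius $t$ about the origin. The norm $\|\cdot\|$ is Euclidean, and $\|X\|_p$ is the $L^p$ norm of a random variable or vector $X$.

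2.1. *Sampling regions.* A *template* is a Borel set $S\subset Q$ with $|S|>0$ and
$$|\{y:\operatorname{dist}(y,\partial S)\le\varepsilon\}|\le C\varepsilon,\qquad0<\varepsilon\le1.\tag{2.1}$$
The boundary condition of NL implies (2.1). The sampling region is $R_n=\Delta_nR_0+t$, where $R_0$ is a template, $\Delta_n$ is a positive diagonal matrix and $t\in\bar Q$ is fixed.

A strictly stationary $\mathbb R^p$-valued field $Z(\cdot)$ with mean $\mu$ is observed on $R_n\cap\mathbb Z^d$, a set of $N=N_n$ sites. For finite $A\subset\mathbb Z^d$, let $\bar Z_A$ be the sample mean over $A$. The statistic is $\hat\theta_n=H(\bar Z_{R_n\cap\mathbb Z^d})$ for a Borel function $H:\mathbb R^p\to\mathbb R$. The target is $\tau_n^2=N\operatorname{Var}(\hat\theta_n)$.

2.2. *Subsampling designs.* Fix a template $S$, and choose a scale $\lambda=\lambda_n$ and an *offset* $x=x_n\in\bar Q$. The subsamples $A_i$, $i\in J$, are
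$$\begin{aligned}\text{OL:}\quad&A_i=\mathbb Z^d\cap(x+i+\lambda S),&J&=\{i\in\mathbb Z^d:x+i+\lambda S\subset R_n\},\\ \text{NOL:}\quad&A_i=\mathbb Z^d\cap(x+\lambda i+\lambda S),&J&=\{i\in\mathbb Z^d:x+\lambda i+\lambda Q\subset R_n\}.\end{aligned}$$
With $m_i=|A_i|$, $\hat\theta_{i,n}=H(\bar Z_{A_i})$ and $\tilde\theta_n=|J|^{-1}\sum_i\hat\theta_{i,n}$, the estimator is
$$\hat\tau_n^2=|J|^{-1}\sum_{i\in J}m_i(\hat\theta_{i,n}-\tilde\theta_n)^2 .$$
The estimators of NL are the case $S=R_0$, $x=t$.

2.3. *Assumptions.*

A.1. The diagonal entries of $\Delta_n$ tend to infinity and have bounded ratios. Also $\lambda\to\infty$ and $\lambda^d/N\to0$.

A.2. For some $q\ge1$, $|H(z)|\le C(1+\|z\|^q)$. For some vector $\nabla$ and matrix $\Psi$,
$$H(\mu+h)=H(\mu)+\nabla'h+h'\Psi h+o(\|h\|^{1+2/d})\qquad\text{as }h\to0.$$
When $d\ge3$ the quadratic term is absorbed in the remainder, and we take $\Psi=0$.

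A.3. $E\|Z(0)\|^{2r}<\infty$, and for $2\le j\le2r$ and all coordinates $a_1,\dots,a_j$,
$$\sum_{s_2,\dots,s_j}\big|\operatorname{cum}\big(Z_{a_1}(0),Z_{a_2}(s_2),\dots,Z_{a_j}(s_j)\big)\big|<\infty .$$
Here $r=2$ if $H$ is affine. Otherwise $r$ is an integer with $r\ge2q$ and $r>2+2/d$.

A.4. With $\sigma(k)=\operatorname{Cov}(\nabla'Z(0),\nabla'Z(k))$, we have $\sum_k\|k\||\sigma(k)|<\infty$ and $\tau^2=\sum_k\sigma(k)>0$.

Assumption A.3 is a finite-order version of the cumulant condition of Brillinger (1981). To compare it with mixing, let $\alpha(m,l)$ be the strong mixing coefficient between sets of at most $l$ sites at $\ell^\infty$ distance at least $m$.

PROPOSITION 2.1. *Let $r\ge2$ and $\delta>0$. If $E\|Z(0)\|^{2r+\delta}<\infty$ and $\sum_mm^{(2r-1)d-1}\alpha(m,2r)^{\delta/(2r+\delta)}<\infty$, then the series in A.3 and A.4 converge absolutely.*

Theorem 5.1 of NL assumes that $H$ is $C^2$ with second derivatives $O(1+\|z\|^a)$, together with the hypotheses of Proposition 2.1 for $r=5+2a$. These imply A.2 with $q=2+a$, and $r=4+2a$ is then enough for us. We do not need their bound on the growth of $\alpha(m,l)$ in $l$, their mixing condition between a site and an arbitrary set, or their restriction $\lambda^{d+1}=o(N)$.

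**3. Variance expansion.** Let $g(y)=|S\cap(S+y)|$ and $K_0(S)=|S|^{-3}\int g^2$. Put
$$\kappa=K_0(S)|S|\quad\text{(OL)},\qquad\kappa=1\quad\text{(NOL)},\qquad\epsilon_n^2=\lambda^{-2}+\lambda^d/N .$$

THEOREM 3.1. *Under A.1–A.4, for every template and all offsets,*
$$\operatorname{Var}(\hat\tau_n^2)=2\kappa\tau^4\lambda^d/N+o(\epsilon_n^2).$$

The leading term is that of NL, Theorem 3.1. The remainder is measured against the whole MSE, which is all that optimization requires and is what permits the weaker assumptions.

**4. Bias expansion.** For finite $A\subset\mathbb Z^d$ and $k\in\mathbb Z^d$, let
$$D_A(k)=|\{s\in A:s+k\notin A\}|.$$
Write $D(k;\lambda,x)$ for this count when $A=\mathbb Z^d\cap(x+\lambda S)$. Define
$$V(k)=V_S(k)=\tfrac12\sup\Big\{\int_S\partial_k\varphi:\ \varphi\in C_c^\infty(\mathbb R^d),\ |\varphi|\le1\Big\},\tag{4.1}$$
where $\partial_k\varphi$ is the derivative along the vector $k$. We shall see that $V(k)\le C\|k\|$, so templates have finite perimeter. For such sets it is known [Galerne (2011); Ambrosio, Fusco and Pallara (2000), Chapter 3] that
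$$V(k)=\lim_{h\downarrow0}\frac{|S\setminus(S-hk)|}{h}=\frac12\int_{\partial^*S}|k\cdot\nu|\,d\mathcal H^{d-1}.\tag{4.2}$$
For convex $S$, $V(k)$ is $\|k\|$ times the $(d-1)$-volume of the projection of $S$ on $k^\perp$.

Call $S$ *Lipschitz* if $G\subset S\subset\bar G$ for an open set $G$ that, near each boundary point and in suitable orthonormal coordinates, is the region below a Lipschitz graph. Call a Lipschitz template *regular* if, for each $k\in\mathbb Z^d\setminus\{0\}$, at least one of the following holds:

(R1) $k\cdot\nu\ne0$ almost everywhere on $\partial S$;

(R2) there is $M_k<\infty$ such that every line parallel to $k$ meets $S$ in at most $M_k$ intervals, single points included.

Condition (R2) is of the kind used by Davenport (1951). It holds for convex sets, their finite Boolean combinations and semialgebraic sets. By Fubini's theorem, any Lipschitz set satisfies (R1) for all $k$ after almost every rotation.

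THEOREM 4.1. *Let $S$ be a template and $k\in\mathbb Z^d\setminus\{0\}$.*

(a) *As $\lambda\to\infty$,*
$$\liminf\ \inf_x\lambda^{1-d}D(k;\lambda,x)\ge V(k),\qquad\int_Q|\lambda^{1-d}D(k;\lambda,x)-V(k)|\,dx\to0 .$$

(b) *If $S$ is convex and contains a closed ball of radius $\rho$, then for all $\lambda>0$ and $x\in\mathbb R^d$,*
$$\Big(1-\frac{\|k\|+\sqrt d}{2\rho\lambda}\Big)_+^{d-1}\le\frac{D(k;\lambda,x)}{\lambda^{d-1}V(k)}\le\Big(1+\frac{\sqrt d}{2\rho\lambda}\Big)^{d-1}.$$

(c) *If $S$ is regular, then $\sup_x|\lambda^{1-d}D(k;\lambda,x)-V(k)|\to0$.*

Part (b) gives $|D-\lambda^{d-1}V(k)|\le C\|k\|^2\lambda^{d-2}$ for $\lambda\ge1$. The order in $\lambda$ is sharp: for $S=Q$, integer $\lambda$ and $k=e_1+e_2$, the count is $2\lambda^{d-1}-\lambda^{d-2}$. For $d=3$, this reduces the error $o(\lambda^2)$ in Lemma 10.4 of NL to $O(\lambda)$.

REMARK 4.1. Part (c) is false for general Lipschitz templates. Let $S$ be the open cube together with those points of the open face $\{y_d=1/2\}$ whose first coordinate is a rational with odd denominator. For odd $l$,
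$$D(e_1;l,0)=l^{d-1},\qquad D(e_1;2l,0)=(2l-1)^{d-1}+l(2l-1)^{d-2}.$$
The second term arises because every other site on that face is included. So $\lambda^{1-d}D$ has both $1$ and $3/2$ as limit points, whereas $V(e_1)=1$. Lemma 10.4 and Theorem 4.2 of NL are stated for any set lying between the interior and the closure of a convex set. This example shows that they need a restriction on the included boundary points, such as convexity of $S$ itself.

For an arbitrary template, set
$$\zeta(\lambda,x)=\sum_k2^{-\|k\|_1}|\lambda^{1-d}D(k;\lambda,x)-V(k)|,\qquad\bar\zeta(\lambda)=\int_Q\zeta(\lambda,x)\,dx,$$
and $\mathcal X_\lambda=\{x\in Q:\zeta(\lambda,x)\le\bar\zeta(\lambda)^{1/2}\}$. Part (a) and the bound (7.1) below give $\bar\zeta(\lambda)\to0$. Markov's inequality then gives $|\mathcal X_\lambda|\to1$. These sets depend only on $S$, and not on the field.

CONDITION G. Either (i) $S$ is regular, or (ii) $S$ is any template, $x_n\in\mathcal X_{\lambda_n}$, and in the NOL case $\lambda_n$ is an integer.

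THEOREM 4.2. *Under A.1–A.4,*
$$E\hat\tau_n^2-\tau_n^2=-\frac{b_n}{\lambda}+o(\lambda^{-1})+O(\lambda^d/N),\qquad b_n=\frac\lambda{|J|}\sum_{i\in J}\frac1{m_i}\sum_k\sigma(k)D_{A_i}(k)=O(1).$$
*If Condition G also holds, then*
$$b_n\to B=B(S)=|S|^{-1}\sum_k\sigma(k)V_S(k).$$

**5. Optimal sizes and shapes.**

5.1. *Optimal size.* Write $\mathrm{MSE}_n=E(\hat\tau_n^2-\tau_n^2)^2$ and $\mathcal E(S)=\kappa|B|^d$.

THEOREM 5.1. *Let $d\ge2$, and assume A.1–A.4 and Condition G. For both designs,*
$$\mathrm{MSE}_n=\frac{B^2}{\lambda^2}+\frac{2\kappa\tau^4\lambda^d}N+o(\epsilon_n^2).\tag{5.1}$$
*If $B\ne0$, put*
$$\lambda_n^{\rm opt}=\Big(\frac{NB^2}{d\kappa\tau^4}\Big)^{1/(d+2)},\qquad\mathrm{MSE}_n^*=\Big(1+\frac2d\Big)\Big(\frac{d\tau^4\mathcal E(S)}N\Big)^{2/(d+2)}.$$
*Then $\liminf\mathrm{MSE}_n/\mathrm{MSE}_n^*\ge1$, and this ratio tends to $1$ if and only if $\lambda_n/\lambda_n^{\rm opt}\to1$.*

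REMARK 5.1. Condition G is used only to identify $\lim b_n$. If instead the limits $C(k)$ of NL exist (with integer $\lambda$ in the NOL case), the theorem holds with $B=|S|^{-1}\sum_k\sigma(k)C(k)$. Since $N\sim|R_0|\det\Delta_n$, it therefore contains their Theorem 5.1 for $d\ge2$. Theorem 4.1(a) adds that $C(k)\ge V(k)$ always.

5.2. *Optimal shape.* By Theorem 5.1, a best shape is one that minimizes $\mathcal E(S)$. By (4.2),
$$B(S)=\frac{P_\phi(S)}{|S|},\qquad P_\phi(S)=\int_{\partial^*S}\phi(\nu)\,d\mathcal H^{d-1},\qquad\phi(\nu)=\frac12\sum_k\sigma(k)|k\cdot\nu|.$$
In the next two theorems we assume
$$\sigma(k)\ge0\ \text{ for all }k,\qquad\{k:\sigma(k)>0\}\text{ spans }\mathbb R^d.\tag{5.2}$$
This covers the exponential and Gaussian models in NL. Then $\phi$ is the support function of the convex body
$$\mathcal W=\sum_k\sigma(k)[-k/2,k/2],$$
known as the Wulff shape of $P_\phi$. The OL value of $\mathcal E$ is invariant under dilation, so $\mathcal W$ may be rescaled to fit in $Q$. Let $\beta_d=\binom{2d}d/\binom{3d}d$.

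THEOREM 5.2. *Assume (5.2) and consider OL subsamples. For every convex template $S$,*
$$\mathcal E(S)\ge\beta_d\,d^d|\mathcal W|,\qquad\text{while}\qquad\mathcal E(\mathcal W)=K_0(\mathcal W)\,d^d|\mathcal W|.$$
*The value of $\mathrm{MSE}_n^*$ for $\mathcal W$ is at most $c_d$ times its value for any convex template, where $c_2<1.072$, $c_3<1.131$ and $c_d<27/16$ for all $d$.*

For NOL subsamples, $\mathcal E=B^d$. Minimizing $P_\phi(S)/|S|$ over $S\subset Q$ is the anisotropic Cheeger problem for the cube. Its planar solution is known to be an inner parallel set enlarged by a Wulff shape [Kawohl and Lachand-Robert (2006), Kawohl and Novaga (2008)]. This leads to the following result, which we prove directly.

THEOREM 5.3. *Let $d=2$, assume (5.2) and consider NOL subsamples. Put $L_j=\sum_k|k_j|\sigma(k)$ and*
$$B^*=\tfrac12\Big[L_1+L_2+\sqrt{(L_1-L_2)^2+4|\mathcal W|}\Big].$$
*Let $F$ be the centered closed rectangle with sides $1-L_1/B^*$ and $1-L_2/B^*$. Then $B(S)\ge B^*$ for every template $S$, with equality for the convex template $S^*=(F+\mathcal W/B^*)\cap Q$. The full square is optimal if and only if $\sigma$ vanishes off the coordinate axes.*

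Thus, under (5.2), any correlation off the axes makes it strictly better to discard the data in the corners of the NOL blocks.

REMARK 5.2. Suppose instead that $\phi$ takes both signs. A parallelepiped with unit facet normals $\nu_j$ and widths $w_j$ has $B=2\sum_j\phi(\nu_j)/w_j$, and these can be chosen so that $B=0$. Taking $\lambda=\varepsilon_nN^{1/(d+2)}$ in (5.1), with $\varepsilon_n\to0$ slowly enough, gives $\mathrm{MSE}_n=o(N^{-2/(d+2)})$. In this case the choice of shape improves the rate.

**6. Examples.** Let $v_d$ be the volume of the unit ball in $\mathbb R^d$.

EXAMPLE 1. For a ball of radius $\rho$, $B=v_{d-1}(\rho v_d)^{-1}\sum_k\|k\|\sigma(k)$. For the nonconvex shell $\rho_1\le\|y\|\le\rho_2$,
$$B=\frac{v_{d-1}(\rho_2^{d-1}+\rho_1^{d-1})}{v_d(\rho_2^d-\rho_1^d)}\sum_k\|k\|\sigma(k).$$

EXAMPLE 2. Let $S\subset\mathbb R^4$ be the space–time cylinder $\{\tilde y\in\mathbb R^3:\|\tilde y\|<1/2\}\times(-1/2,1/2]$. The covariogram factorizes, so
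$$K_0=\frac{34}{105}\cdot\frac23=\frac{68}{315},\qquad B=\sum_{k=(\tilde k,k_4)}\Big(\frac32\|\tilde k\|+|k_4|\Big)\sigma(k).$$

EXAMPLE 3. For a translate of the simplex $\{y_j>0,\ \sum y_j<1\}$, we have $g(y)=|S|(1-\gamma(y))_+^d$ with $\gamma(y)=\max(\sum y_j^+,\sum y_j^-)$. Hence $K_0=\beta_d$ and $B=d\sum_k\gamma(k)\sigma(k)$.

EXAMPLE 4. Let $d=2$, $\sigma(0)=4$, $\sigma(\pm(1,1))=1$ and $\sigma(\pm e_1)=\varepsilon\in(0,1]$, with $\sigma=0$ elsewhere. Then $\mathcal W$ is a parallelogram of area $4\varepsilon$. For OL subsamples, replacing the square by $\mathcal W$ multiplies $\mathrm{MSE}_n^*$ by $2\sqrt\varepsilon/(2+\varepsilon)$, which can be arbitrarily small. For NOL subsamples, replacing the square by $S^*$ multiplies it by a factor that tends to $1/2$ as $\varepsilon\to0$.

**7. Proofs for the variance expansion.** Constants $C$ do not depend on $n$, $\lambda$, the offset, the subsample or $k$, unless a subscript says so.

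We begin with some counts. For a bounded Borel set, the number of lattice points differs from the volume by at most the volume of the $\sqrt d$-neighborhood of the boundary. Also, $2D_A(k)=\sum_s|1_A(s)-1_A(s+k)|$, so $D_A$ is even and subadditive in $k$. Each site counted by $D_A(e_j)$ lies within distance $1$ of the boundary of the underlying region. Hence (2.1) gives, for $\lambda\ge1$,
$$\begin{gathered}m_i=|S|\lambda^d+O(\lambda^{d-1}),\qquad D(k;\lambda,x)\le C\|k\|\lambda^{d-1},\\ D_{R_n\cap\mathbb Z^d}(k)\le C\|k\|N^{1-1/d}.\end{gathered}\tag{7.1}$$
The $C\lambda$-neighborhood of $\partial R_n$ has volume $O(\lambda N^{1-1/d})=o(N)$. Thus $|J|\sim N$ for OL and $|J|\sim N/\lambda^d$ for NOL. Let $n^*$ be the largest number of subsamples containing one site. It is $O(\lambda^d)$ for OL and $1$ for NOL, so in both cases
$$n^*/|J|\le C\lambda^d/N.\tag{7.2}$$

PROOF OF PROPOSITION 2.1. Take $j\le2r$ sites with $\ell^\infty$ diameter $\ell\ge1$. Projecting on a coordinate that realizes the diameter splits them into two nonempty groups at distance at least $\ell/(2r)$. The joint cumulant is a polynomial in the mixed moments. It vanishes if each mixed moment is replaced by the product of its parts from the two groups. By Davydov's covariance inequality [NL, Lemma 9.1], each replacement changes a moment by at most $C\alpha(\lceil\ell/(2r)\rceil,2r)^{\delta/(2r+\delta)}$. The cumulant therefore obeys a bound of the same form.

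There are $O(\ell^{(j-1)d-1})$ configurations of diameter $\ell$ with first site $0$, and summing over $\ell$ gives A.3. For $j=2$ the extra factor $\|k\|$ is allowed because $d\le(2r-1)d-1$. □

For finite $A$ with $m=|A|$, set
$$W=\sqrt m(\bar Z_A-\mu),\qquad Y=\nabla'W,\qquad T=\sqrt m\,\big(H(\bar Z_A)-H(\mu)\big).$$
A subscript $i$ indicates $A=A_i$. Let $P(h)=2(\nabla'h)(h'\Psi h)$, which is zero unless $d=2$ and $H$ is not affine. Counting pairs of sites gives
$$EY^2=\tau^2-m^{-1}\sum_k\sigma(k)D_A(k).\tag{7.3}$$

LEMMA 7.1. *For finitely supported weights $a_s$, we have $\|\sum_sa_s(Z(s)-\mu)\|_{2r}\le C(\sum_sa_s^2)^{1/2}$. Joint cumulants of order $j$, $2\le j\le2r$, of coordinates of the $W_i$ are $O(\lambda^{d(1-j/2)})$, uniformly in the indices.*

PROOF. Consider $j$ weighted sums of coordinates of $Z$, with weights $a^{(1)},\dots,a^{(j)}$. Expand their joint cumulant by multilinearity, fix the differences between the sites, and apply Hölder's inequality to the remaining sum. By A.3, the cumulant is at most $C\prod_l(\sum_s|a_s^{(l)}|^j)^{1/j}$ in absolute value. This proves the second claim. The first follows from the moment–cumulant formula, since the $\ell^j$ norm is at most the $\ell^2$ norm. □

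LEMMA 7.2. *Uniformly over sets $A$ of cardinality $m\to\infty$,*
$$\|T^2-Y^2-m^{-1/2}P(W)\|_2+\|T-Y\|_4^2=o(m^{-1/d}).$$

PROOF. If $H$ is affine, the left side is zero. Otherwise let $u(h)=H(\mu+h)-H(\mu)$, and let $f$ be either of the functions
$$u(h)^2-(\nabla'h)^2-P(h),\qquad(u(h)-\nabla'h)^2 .$$
By A.2, $f(h)=o(\|h\|^{2+2/d})$ at the origin. Since $r\ge\max(2q,3)$, for each $\varepsilon>0$ we have
$$|f(h)|\le\varepsilon\|h\|^{2+2/d}+C_\varepsilon\|h\|^r\qquad\text{for all }h.$$
Both quantities in the lemma have the form $m\|f(W/\sqrt m)\|_2$. By Lemma 7.1 this is at most $C\varepsilon m^{-1/d}+C_\varepsilon m^{1-r/2}$. Finally, $1-r/2<-1/d$. □

We also need a bound on sums of covariances. Each site lies in at most $n^*$ subsamples and the autocovariances are summable, so
$$\sum_{j\in J}\|\operatorname{Cov}(W_i,W_j)\|\le C\lambda^{-d}\sum_{s\in A_i}n^*\sum_k\|\operatorname{Cov}(Z(0),Z(k))\|\le Cn^*.\tag{7.4}$$

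LEMMA 7.3. *Let $\hat\tau_L^2=|J|^{-1}\sum_iY_i^2$. Then*
$$\|\hat\tau_n^2-\hat\tau_L^2\|_2=o(\lambda^{-1})+O(\lambda^d/N),\qquad\tau_n^2=\tau^2+o(\lambda^{-1}).$$

PROOF. Let $\bar m$ be the average of the $m_i$, and put
$$U=|J|^{-1}\sum_i(\bar m/m_i)^{1/2}T_i,\qquad\tilde U=|J|^{-1}\sum_i(m_i/\bar m)^{1/2}T_i .$$
Expanding the squares gives $\hat\tau_n^2=|J|^{-1}\sum_iT_i^2-2U\tilde U+U^2$.

If $T_i$ is replaced by $Y_i$ in $U$ or $\tilde U$, the result is a weighted sum over at most $N$ sites. By (7.2) its weights are $O(\lambda^{d/2}/N)$. Lemmas 7.1 and 7.2 therefore give
$$\|U\|_4^2+\|\tilde U\|_4^2=O(\lambda^d/N)+o(\lambda^{-1}).$$
Lemma 7.2 also gives
$$\Big\||J|^{-1}\sum_i\big(T_i^2-Y_i^2-m_i^{-1/2}P(W_i)\big)\Big\|_2=o(\lambda^{-1}).$$

It remains to treat the terms $P(W_i)$ when $d=2$ and $H$ is not affine. Then $r\ge4$. Expand $E[P(W_i)P(W_j)]$ in cumulants. Partitions with a singleton contribute zero, and those with a block of size at least three contribute $O(\lambda^{-1})$ by Lemma 7.1. Every pairing of three factors from $W_i$ and three from $W_j$ contains a mixed pair. Hence
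$$|E[P(W_i)P(W_j)]|\le C\|\operatorname{Cov}(W_i,W_j)\|+C\lambda^{-1}.$$
By (7.2) and (7.4), the average of this bound over $i,j$ tends to zero. Since $m_i^{-1/2}=O(\lambda^{-1})$, we get $\||J|^{-1}\sum_im_i^{-1/2}P(W_i)\|_2=o(\lambda^{-1})$. This proves the first claim.

For the second, take $A=R_n\cap\mathbb Z^d$, so that $\tau_n^2=ET^2-(ET)^2$. Lemmas 7.1 and 7.2 give $ET^2=EY^2+O(N^{-1/d})$ and $(ET)^2\le E(T-Y)^2=o(N^{-1/d})$. By (7.1) and (7.3), $EY^2=\tau^2+O(N^{-1/d})$. Finally, $N^{-1/d}=o(\lambda^{-1})$. □

PROOF OF THEOREM 3.1. The error in Lemma 7.3 is $o(\epsilon_n)$, so it suffices to show that $\operatorname{Var}(\hat\tau_L^2)\sim2\kappa\tau^4\lambda^d/N$. With $\gamma_{ij}=\operatorname{Cov}(Y_i,Y_j)$,
$$\operatorname{Var}(\hat\tau_L^2)=|J|^{-2}\sum_{i,j}\big[2\gamma_{ij}^2+\operatorname{cum}(Y_i,Y_i,Y_j,Y_j)\big].$$

In $\hat\tau_L^2$, each ordered pair of sites has weight at most $Cn^*/(|J|\lambda^d)\le C/N$. By A.3, the cumulant terms therefore contribute $O(N\cdot N^{-2})=o(\lambda^d/N)$.

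Next, $\gamma_{ij}=(m_im_j)^{-1/2}\sum_k\sigma(k)|A_i\cap(A_j-k)|$, and $|A_i\cap(A_j-k)|$ differs from $|A_i\cap A_j|$ by at most $D_{A_j}(k)$. By (7.1) and A.4, uniformly in $i,j$,
$$\gamma_{ij}=\gamma_{ij}^0+O(\lambda^{-1}),\qquad\gamma_{ij}^0=\tau^2\frac{|A_i\cap A_j|}{\sqrt{m_im_j}} .$$
Both $\sum_j|\gamma_{ij}|$ and $\sum_j\gamma^0_{ij}$ are $O(n^*)$. So replacing $\gamma_{ij}$ by $\gamma_{ij}^0$ changes the variance by $O(n^*/(\lambda|J|))=o(\lambda^d/N)$.

For NOL, $\sum_{i,j}(\gamma_{ij}^0)^2=|J|\tau^4$, which gives the result.

For OL, $\gamma_{ij}^0$ vanishes when $\|j-i\|_\infty>\lambda$. The boundary of an intersection lies in the union of the two boundaries, so (2.1) gives
$$\gamma_{ij}^0=\tau^2g((j-i)/\lambda)/|S|+O(\lambda^{-1}).$$
For all but $o(N)$ indices $i\in J$, every $j$ with $\|j-i\|_\infty\le\lambda$ belongs to $J$. Since $g$ is continuous with compact support, convergence of Riemann sums yields
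$$\sum_{i,j}(\gamma_{ij}^0)^2\sim N\tau^4\lambda^d|S|^{-2}\int g^2=N\kappa\tau^4\lambda^d .$$
Multiplying by $2|J|^{-2}\sim2N^{-2}$ completes the proof. □

**8. Proofs for the bias expansion.** Fix $k\ne0$ and write $D=D(k;\lambda,x)$. Put $z_s=(s-x)/\lambda$ and $f(s)=1_S(z_s)$. Call $s$ an *exit* if $f(s)-f(s+k)=1$, an *entry* if this difference is $-1$, and a *jump* in either case. There are $D$ exits and $D$ entries.

For $\varphi\in C_c^\infty$, summation by parts, Taylor's formula and (2.1) give, uniformly in $x$,
$$\begin{aligned}\sum_s\varphi(z_s)\big(f(s)-f(s+k)\big)&=\sum_sf(s)\big(\varphi(z_s)-\varphi(z_s-k/\lambda)\big)\\&=\lambda^{d-1}\int_S\partial_k\varphi+O_{\varphi,k}(\lambda^{d-2}).\end{aligned}\tag{8.1}$$

PROOF OF THEOREM 4.1(a). If $|\varphi|\le1$, the left side of (8.1) is at most $2D$. Taking the supremum over $\varphi$ after the limit proves the first claim. This is the usual lower semicontinuity argument for total variation. With (7.1), it also gives $V(k)\le C\|k\|$.

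For $h>0$, taking suprema over smooth $|\varphi|\le1$ and using (4.1),
$$2|S\setminus(S-hk)|=\sup_\varphi\int_S\big(\varphi(y)-\varphi(y-hk)\big)dy=\sup_\varphi\int_0^h\!\!\int_S\partial_k\varphi(y-tk)\,dy\,dt\le2hV(k).$$
The cubes $s-Q$ tile space, so
$$\int_QD(k;\lambda,x)\,dx=\lambda^d|S\setminus(S-k/\lambda)|\le\lambda^{d-1}V(k).\tag{8.2}$$
Thus $\xi(x)=\lambda^{1-d}D-V(k)$ has nonpositive integral over $Q$. Its negative part $\xi^-$ tends to zero uniformly, by the first claim. Hence $\int_Q|\xi|\le2\sup\xi^-\to0$. □

For the other two parts we project the lattice along $k$. A related use of projected lattices, for the jumps of a lattice point count under translation, appears in Freyer and Hofstätter (2026, Lemma 2.8).

Write $k=\ell u$, with $u\in\mathbb Z^d$ primitive and $\ell\ge1$, and let $\pi$ be orthogonal projection on $k^\perp$. Then $\Lambda=\pi(\mathbb Z^d)$ is a lattice of covolume $1/\|u\|$ in $k^\perp$. Each line $\pi^{-1}(y)$, $y\in\Lambda$, carries exactly $\ell$ cosets of $\mathbb Zk$ in $\mathbb Z^d$.

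Every point of $k^\perp$ is within $b=\sqrt d/2$ of $\mathbb Z^d$, and hence of $\Lambda$. So the Voronoi cell of $\Lambda$ lies in $\mathbb B_b$. Taking balls and volumes in $k^\perp$, it follows that
$$\|u\|\,|L'|\le|\Lambda\cap L|\le\|u\|\,|L+\mathbb B_b|\qquad\text{whenever }L'+\mathbb B_b\subset L.\tag{8.3}$$

PROOF OF THEOREM 4.1(b). Let $c+\mathbb B_\rho\subset S$, and put $S_\theta=x+\lambda c+\theta\lambda(S-c)$. Then $S_1=x+\lambda S$. By convexity,
$$S_\theta+\mathbb B_{(\theta'-\theta)\lambda\rho}\subset S_{\theta'}\quad(0\le\theta\le\theta'),\qquad\ell\|u\|\,|\pi S_\theta|=(\theta\lambda)^{d-1}V(k).\tag{8.4}$$
A coset of $\mathbb Zk$ meets the convex set $S_1$ in consecutive points, so it contains exactly one exit if it meets $S_1$ at all. Thus $D$ is the number of cosets that meet $S_1$.

In particular, $D\le\ell|\Lambda\cap\pi S_1|$. By (8.3) and (8.4), this is at most $\ell\|u\||\pi S_\theta|$ with $\theta=1+b/(\lambda\rho)$, which is the upper bound.

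For the lower bound, put $\theta_1=1-\|k\|/(2\lambda\rho)$ and $\theta_0=\theta_1-b/(\lambda\rho)$. We may assume $\theta_0>0$. By (8.4), a line parallel to $k$ that meets $S_{\theta_1}$ contains a closed segment of length $\|k\|$ inside $S_1$. If it is a lattice line, all $\ell$ of its cosets then meet $S_1$. Therefore
$$D\ge\ell|\Lambda\cap\pi S_{\theta_1}|\ge\ell\|u\||\pi S_{\theta_0}|=(\theta_0\lambda)^{d-1}V(k).\qquad\square$$

PROOF OF THEOREM 4.1(c). By part (a), only an upper bound is needed. We find a function $\varphi$ for which almost every jump contributes $1$ to (8.1).

Let $\Gamma=\partial G$, and let $\eta$ be surface measure on $\Gamma$. Since $G$ is Lipschitz, $\eta$ is finite and $\eta(z+\mathbb B_t)\ge ct^{d-1}$ for $z\in\Gamma$ and $t\le1$. Where $\nu(z)$ exists, let $\omega(z,t)$ be the least $\omega\ge0$ such that, for all $y\in z+\mathbb B_t$,
$$y\in\bar G\ \Rightarrow\ (y-z)\cdot\nu(z)\le\omega,\qquad y\notin G\ \Rightarrow\ (y-z)\cdot\nu(z)\ge-\omega .$$
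Rademacher's theorem gives $\omega(z,t)=o(t)$ as $t\to0$, for $\eta$-almost every $z$.

Fix $\varepsilon>0$. By Egorov's theorem and inner regularity, there are disjoint compact sets $F_+,F_-,F_0\subset\Gamma$ and a number $\gamma>0$ with the following properties:

- their union $F$ satisfies $\eta(\Gamma\setminus F)<\varepsilon$;
- $\pm k\cdot\nu\ge\gamma$ on $F_\pm$, and $k\cdot\nu=0$ on $F_0$;
- $\omega(z,t)/t\to0$ uniformly on $F_+\cup F_-$.

Under (R1), take $F_0=\varnothing$. Choose $\varphi\in C_c^\infty$ with $|\varphi|\le1$ and $\varphi=\pm1$ on a neighborhood of $F_\pm$.

For each jump $s$, the segment from $z_s$ to $z_s+k/\lambda$ contains a point $w_s\in\Gamma$. We distinguish three cases. All estimates are uniform in $x$.

*Case 1: $\operatorname{dist}(w_s,F)>1/\lambda$.* The balls $w_s+\mathbb B_{1/\lambda}$ miss $F$, and each has $\eta$-measure at least $c\lambda^{1-d}$. No point lies in more than $C_k$ of them. So there are at most $C_k\varepsilon\lambda^{d-1}$ such jumps.

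*Case 2: $\operatorname{dist}(w_s,F_0)\le1/\lambda$.* This case arises only under (R2). The Jacobian of $\pi$ on $\Gamma$ is $|k\cdot\nu|/\|k\|$, so the area formula gives $|\pi F_0|=0$. Here $\pi s$ lies in $\pi x+\lambda\pi F_0+\mathbb B_1$. By (8.3), the number of possible values of $\pi s$ is at most
$$\|u\|\lambda^{d-1}|\pi F_0+\mathbb B_{(1+b)/\lambda}|,$$
which is $o(\lambda^{d-1})$ because $\pi F_0$ is compact and null. Each line carries at most $2\ell M_k$ jumps. So there are $o(\lambda^{d-1})$ such jumps.

*Case 3: $\operatorname{dist}(w_s,F_+\cup F_-)\le1/\lambda$.* Suppose $\|w_s-z\|\le1/\lambda$ with $z\in F_+$. Both ends of the segment lie within $t=(1+\|k\|)/\lambda$ of $z$. If $s$ were an entry, then $z_s\notin G$ and $z_s+k/\lambda\in\bar G$, so
$$\gamma/\lambda\le(z_s+k/\lambda-z)\cdot\nu(z)-(z_s-z)\cdot\nu(z)\le2\omega(z,t).$$
This is impossible for large $\lambda$, uniformly in $z\in F_+$. Hence, for large $\lambda$, $s$ is an exit and $\varphi(z_s)=1$. In the same way, jumps near $F_-$ are entries with $\varphi(z_s)=-1$.

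Each jump in Case 3 thus contributes $1$ to (8.1), and every other jump contributes at least $-1$. Consequently
$$2D\le\lambda^{d-1}\Big(\int_S\partial_k\varphi+2C_k\varepsilon+o(1)\Big)\le\lambda^{d-1}\big(2V(k)+2C_k\varepsilon+o(1)\big).$$
Letting $\lambda\to\infty$ and then $\varepsilon\to0$ finishes the proof. □

PROOF OF THEOREM 4.2. By (7.3), $E\hat\tau_L^2=\tau^2-b_n/\lambda$. The expansion follows from Lemma 7.3, and $b_n=O(1)$ follows from (7.1) and A.4.

Under Condition G, for each fixed $k$,
$$\max_{i\in J}|\lambda^{1-d}D_{A_i}(k)-V(k)|\to0.$$
In case (i) this is Theorem 4.1(c). In case (ii), all $A_i$ are integer translates of $\mathbb Z^d\cap(x_n+\lambda S)$, and $\zeta(\lambda,x_n)\to0$. Since $\lambda^d/m_i\to1/|S|$ uniformly, dominated convergence with the bound $C\|k\||\sigma(k)|$ gives $b_n\to B$. □

**9. Proofs for optimal sizes and shapes.**

PROOF OF THEOREM 5.1. Since $\lambda^d/N=o(\epsilon_n)$, Theorem 4.2 shows that the squared bias is $B^2\lambda^{-2}+o(\epsilon_n^2)$. Adding the variance from Theorem 3.1 gives (5.1). If $B\ne0$ and $u_n=\lambda_n/\lambda_n^{\rm opt}$, then (5.1) reads
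$$\frac{\mathrm{MSE}_n}{\mathrm{MSE}_n^*}=\frac{du_n^{-2}+2u_n^d}{d+2}\,(1+o(1)).$$
The function $(du^{-2}+2u^d)/(d+2)$ has its unique minimum, equal to $1$, at $u=1$, and it diverges at $0$ and $\infty$. Both assertions follow. □

PROOF OF THEOREM 5.2. Minkowski's first inequality [Schneider (2014), Section 7.2] states that
$$P_\phi(S)\ge d|S|^{1-1/d}|\mathcal W|^{1/d}$$
for convex $S$, with equality for homothets of $\mathcal W$. Hence $\mathcal E(S)\ge K_0(S)d^d|\mathcal W|$, with equality for $S=\mathcal W$.

We next show that $K_0(S)\ge\beta_d$. This is an inequality of Berwald type; compare Gardner and Zhang (1998). By the Brunn–Minkowski inequality, $\psi=(g/|S|)^{1/d}$ is concave on its support, with maximum $\psi(0)=1$. So $v(t)=t^{-d}|\{\psi>1-t\}|$ is nonincreasing on $(0,1)$. Since $\int\psi^d=|S|$,
$$K_0(S)=\frac{\int\psi^{2d}}{\int\psi^d}=\frac{2\int_0^1(1-t)^{2d-1}t^dv(t)\,dt}{\int_0^1(1-t)^{d-1}t^dv(t)\,dt}\ge\frac{2\int_0^1(1-t)^{2d-1}t^d\,dt}{\int_0^1(1-t)^{d-1}t^d\,dt}=\beta_d .$$
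The inequality is Chebyshev's, for the nonincreasing functions $(1-t)^d$ and $v(t)$ and the weight $(1-t)^{d-1}t^d$.

Also,
$$\int g^2=\iiint1_S(y_1)1_S(y_2)1_S(y_3)1_S(y_1-y_2+y_3)\,dy_1dy_2dy_3.$$
By the rearrangement inequality of Brascamp, Lieb and Luttinger (1974), this does not decrease when $S$ is replaced by a centered ball of the same volume. So we may take $c_d=(K_0(\text{ball})/\beta_d)^{2/(d+2)}$.

For the ball, $K_0=1-16/(3\pi^2)$ when $d=2$, and $K_0=34/105$ when $d=3$ [NL, Table 3]. With $\beta_2=2/5$ and $\beta_3=5/21$, these give the first two bounds.

In general, the sharp Hausdorff–Young inequality [Beckner (1975)] for the exponents $4/3$ and $4$ gives
$$\int g^2=\int|\hat1_S|^4\le(16/27)^{d/2}|S|^3,$$
where the Fourier transform has kernel $e^{-2\pi iy\cdot\xi}$. Moreover $\beta_0=1$ and
$$\frac{\beta_d}{\beta_{d-1}}=\frac{4(2d-1)^2}{3(3d-1)(3d-2)}>\frac{16}{27}.$$
Hence $c_d\le(27/16)^{d/(d+2)}<27/16$. □

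PROOF OF THEOREM 5.3. The width of $\mathcal W$ in direction $e_j$ is $L_j$, and $B^*$ is the larger root of $(B-L_1)(B-L_2)=|\mathcal W|$. With $t=1/B^*$, it follows that
$$F=\{y:y+t\mathcal W\subset\bar Q\},\qquad|F|=t^2|\mathcal W|.$$
On planar convex bodies, $P_\phi$ is twice the mixed area with $\mathcal W$. It is therefore monotone and Minkowski additive, and $P_\phi(\mathcal W)=2|\mathcal W|$. Thus
$$|S^*|=|F|+tP_\phi(F)+t^2|\mathcal W|=t\big(P_\phi(F)+2t|\mathcal W|\big)=tP_\phi(S^*),$$
so $B(S^*)=B^*$.

Now let $K\subset\bar Q$ be a convex body with support function $h_K$. Put
$$\delta(y)=\min_{\|\nu\|=1}\frac{h_K(\nu)-y\cdot\nu}{\phi(\nu)},\qquad K_a=\{\delta\ge a\}=\{y:y+a\mathcal W\subset K\},\qquad a_0=\max\delta .$$
As a minimum of affine functions whose gradients have $\phi$-value one, $\delta$ has a gradient of $\phi$-value one almost everywhere. Since $K_a+a\mathcal W\subset K$, we have $P_\phi(K_a)\le P_\phi(K)-2a|\mathcal W|$. The coarea formula then gives, for $0\le a\le a_0$,
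$$|K|=|K_a|+\int_0^aP_\phi(K_s)\,ds\le|K_a|+aP_\phi(K)-a^2|\mathcal W|.$$
If $t\le a_0$, take $a=t$ and use $K_t\subset F$. If $t>a_0$, take $a=a_0$ and use $|K_{a_0}|=0$. In both cases,
$$|K|\le tP_\phi(K).\tag{9.1}$$

Next let $O$ be a connected planar open set with smooth boundary. It has the same projections as its convex hull, and a line meeting $O$ meets $\partial O$ at least twice. By (4.2) and the area formula, $V_O(k)\ge V_{\operatorname{conv}O}(k)$. Since $\sigma\ge0$, passing to the convex hull does not increase $P_\phi$, and it does not decrease area. Summing over components extends (9.1) to all smooth open subsets of $\bar Q$.

For an arbitrary template $S$, let $w$ be the convolution of $1_S$ with a smooth probability density supported in $\mathbb B_\varepsilon$. By (4.1), $\int|\partial_kw|\le2V_S(k)$. By Sard's theorem, almost all the sets $\{w>a\}$ are smooth, and they lie in $(1+2\varepsilon)\bar Q$. The rescaled form of (9.1) and the coarea formula give
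$$|S|=\int_0^1|\{w>a\}|\,da\le(1+2\varepsilon)t\cdot\frac12\sum_k\sigma(k)\int|\partial_kw|\le(1+2\varepsilon)\,tP_\phi(S).$$
Letting $\varepsilon\to0$ yields $B(S)\ge B^*$.

Finally, $B(Q)=L_1+L_2$. This equals $B^*$ exactly when $|\mathcal W|=L_1L_2$, that is, when $\mathcal W$ is an axis-parallel rectangle. Since $\mathcal W$ has an edge parallel to each $k\ne0$ with $\sigma(k)>0$, this happens exactly when $\sigma$ vanishes off the axes. □
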